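# The Universality of Rerouting Shortest Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solution graph $SP(G,s,t)$ has the shortest $st$-paths of $G$ as vertices, and joins two paths if they differ in one vertex. It is shown that such graphs simulate reversible computation exactly. Given a fixed number of reversible circuits, a graph $G$ of bounded bandwidth is constructed in polynomial time, such that $SP(G,s,t)$ is isomorphic to the line graph of a subdivision of their Schreier graph. It follows that deciding whether $SP(G,s,t)$ is connected is PSPACE-complete, which answers a question of Bonsma. This holds even if the solution graph is promised to be either one cycle or five cycles. It also follows that rerouting is hard for almost all pairs of paths: there are graphs whose solution graph has two components of equal size, for which deciding whether two uniformly random shortest paths lie in the same component is as hard as PSPACE. Finally, if all components have polynomial diameter, then reachability is NP-complete and connectivity is $\Pi_2^p$-complete.

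## 1 Introduction

Let $G$ be a graph with vertices $s$ and $t$. A *rerouting step* replaces one vertex of a shortest $st$-path by another, in such a way that the result is again a shortest $st$-path. The shortest $st$-paths and the rerouting steps form the *solution graph* $SP(G,s,t)$. Two questions can be asked about it. The *reachability question*, known as Shortest Path Reconfiguration (SPR), is whether two given paths lie in the same component. The *connectivity question* is whether there is only one component.

Kamiński, Medvedev and Milanič [11] introduced SPR, and showed that distances in the solution graph can be exponential. Bonsma [5] proved that SPR is PSPACE-complete, and Wrochna [19] extended this to graphs of bounded bandwidth. Polynomial time algorithms are known for chordal and claw-free graphs [5], planar graphs [6] and several other classes [9]. The parameterized complexity is studied in [7]. The interest in SPR comes from the fact that its solutions are as simple as one could wish: shortest paths can be found, counted and sampled in polynomial time, so any hardness is caused by the rerouting steps alone.

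The known reductions control only the component of one carefully chosen path. Their instances contain many other shortest paths, which encode nothing and typically form further components. So these reductions say nothing about connectivity, which Bonsma [5] posed as his main open problem, and to our knowledge this problem has remained open. For the same reason they do not show whether hardness is typical, or confined to a negligible fraction of the paths. For Boolean formulas, connectivity was proved PSPACE-complete by Gopalan et al. [10]. There, however, a clause may relate arbitrary variables, whereas a shortest path is constrained only between consecutive vertices.

In this paper we give a reduction that determines the *whole* solution graph, up to isomorphism. Take $m$ permutations of a set of words, each given by a reversible circuit. Their *Schreier graph* joins every word to its $m$ images. We construct a graph of bounded bandwidth whose solution graph is obtained from this exponentially large graph by replacing every edge by a path and every vertex by a clique. There are no other shortest paths, and no other rerouting steps. The cliques cannot be avoided, since Asplund et al. [1] showed that a solution graph of girth at least five has maximum degree at most two. The construction is presented in Section 3. It borrows the parallel strands of [5], and the idea from [19] of storing each symbol in two consecutive vertices.

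The remaining results are obtained by choosing suitable circuits. For this we use Barrington's simulation of formulas by permutations [2], and its polynomial space version due to Cai and Furst [8].

In Section 4 we prove that the connectivity question is PSPACE-complete. In the hard instances every shortest path admits exactly two rerouting steps, so a rerouting sequence never faces a real choice. As a consequence, the connectivity question for independent sets under token sliding or token jumping is PSPACE-complete for bounded bandwidth. For token sliding, the earlier lower bound that we know of is coNP-hardness, proved for split graphs [4] (see also [3]).

In Section 5 we construct graphs for which SPR is hard when *both paths are chosen uniformly at random*. The solution graph has two components of the same size. Unless PSPACE $\subseteq$ P/poly, polynomial size circuits cannot answer the reachability question much better than a coin toss. We are not aware of an earlier result of this kind for a reconfiguration problem.

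It was observed in [5] that polynomial diameter and tractability tend to go together. Lokshtanov and Mouawad [12] later found a natural NP-complete reconfiguration problem. In Section 6 we determine the complexity of both questions for shortest paths under a polynomial bound on the diameter. A star indicates that the proof of a statement is given in the appendix.

## 2 Preliminaries

A graph is *layered* if its vertices are partitioned into *layers* $L_0=\{s\},L_1,\ldots,L_N,L_{N+1}=\{t\}$, every edge joins consecutive layers, and there is an $st$-path of length $N+1$. The shortest $st$-paths are then exactly the $st$-paths with one vertex in each layer. The *width* is the maximum size of a layer. A layered graph of width $w$ has bandwidth less than $2w$. We write $[m]=\{1,\ldots,m\}$.

Let $\Sigma$ be an alphabet of size $q\ge 2$, and let $n\ge2$. A *gate* on $\Sigma^n$ has a *target* $p\in[n]$, a *control* $p'\in[n]\setminus\{p\}$, and a permutation $\sigma_a$ of $\Sigma$ for every $a\in\Sigma$. It replaces $x_p$ by $\sigma_{x_{p'}}(x_p)$, and changes no other coordinate. A *reversible circuit* is a sequence of gates, so it computes a permutation of $\Sigma^n$. Products of permutations are read from left to right.

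Let $\pi_1,\ldots,\pi_m$ be permutations of $\Sigma^n$. Their *Schreier graph* $\Gamma$ is the multigraph on $\Sigma^n$ with an edge from $x$ to $\pi_k(x)$, for every $x\in\Sigma^n$ and $k\in[m]$. Its components are called *orbits*. For $\ell\ge3$, the graph $\Gamma[\ell]$ has vertex set $[m]\times\Sigma^n\times[\ell]$ and the following edges:

- $(k,x,p)$ is adjacent to $(k,x,p+1)$, for $1\le p<\ell$;
- for every $y\in\Sigma^n$, the $2m$ vertices $(k,y,1)$ and $(k,\pi_k^{-1}(y),\ell)$ with $k\in[m]$ form a clique.

In other words, $\Gamma[\ell]$ is the line graph of the graph obtained by subdividing every edge of $\Gamma$ into $\ell$ edges. The next statement is immediate.

**Proposition 1** *The components of $\Gamma[\ell]$ have vertex sets $[m]\times O\times[\ell]$, where $O$ ranges over the orbits. If $m=1$, then every component is a cycle.*

## 3 Simulating reversible circuits

In this section $q$ and $m$ are constants, and $\pi_1,\ldots,\pi_m$ are given by reversible circuits on $\Sigma^n$. We construct a layered graph $G$ with $SP(G,s,t)\cong\Gamma[\ell]$. We first build a graph $S$ that steps through the circuits without holding any data, and then add the data.

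To keep the width bounded, we need a bounded set of instructions. A *round* is a possibly empty set of gates, no two of which share a coordinate, such that each gate has its control next to its target ($|p-p'|=1$). Observe that a round does not change its controls.

**Lemma 2 (\*)** *There is a set $\mathcal R$ of rounds on $\Sigma^n$, whose size is bounded in terms of $q$ only, such that every gate is a product of $O(n^3)$ rounds from $\mathcal R$. The set contains the empty round, and the products can be computed in polynomial time.*

After padding with empty rounds, every $\pi_k$ is therefore a product $g_0g_1\cdots g_{T-1}$ of the same number $T\ge2$ of rounds from $\mathcal R$. Here and below we suppress the dependence on $k$. Let $N=T+n+2$.

The vertices of $S$ are grouped into *strands*. There is one strand $R$ that is shared by all circuits. In addition, every $k\in[m]$ has its own strands $D$, $E$ and $F$. We call $R$, $E$ and $F$ *right strands*. Define
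$$B_0=R,\qquad B_i=E\ \text{ for odd } i,\qquad B_i=F\ \text{ for even } i\ge2 .$$
For $0\le i<T$, let $A_i$ be a strand with the name $(k,g_i,B_i,B_{i+1})$, where strands with the same name are identical. So there are at most $3|\mathcal R|$ *$A$-strands* for each $k$. Note that $A_i\ne A_{i+1}$, because $B_i\neq B_{i+1}$.

For every $k$ we define a list of words of length $N$, whose letters are strands. For $i=0,\ldots,T-1$, in this order, it contains

1. the word $D^iB_i^{N-i}$, if $i\ge1$;
2. the words $D^iA_i^aB_i^{N-i-a}$, for $a=1,2,\ldots,N-i-1$;
3. the words $D^iA_i^aB_{i+1}^{N-i-a}$, for $a=N-i-1,\ldots,2,1$.

After these, it contains

4. the words $D^jB_T^{N-j}$, for $j=T,\ldots,N-1$;
5. the words $D^jR^{N-j}$, for $j=N-1,\ldots,1$.

We refer to these as words of *types* 1 to 5. All $m$ lists have the same length $\ell$, which is polynomially bounded. Let $W(k,p)$ be the $p$th word of list $k$. These $m\ell$ words are distinct, and consecutive words of a list differ in one letter. The $2m$ *end words* $W(k,1)=A_0R^{N-1}$ and $W(k,\ell)=DR^{N-1}$ differ only in their first letter.

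A word $X_1\cdots X_N$ defines the path $s,(X_1,1),\ldots,(X_N,N),t$. The *skeleton* $S$ is the union of these paths, over all listed words. The following lemma says that taking the union creates nothing new.

**Lemma 3 (\*)** *The shortest $st$-paths of $S$ are exactly the listed words. Two of them are adjacent in $SP(S,s,t)$ if and only if they are consecutive in a list, or both are end words.*

We now add the data. The symbols of a word $y\in\Sigma^n$ are placed in the gaps between layers, where *gap* $j$ lies between $L_j$ and $L_{j+1}$. For $T<j\le T+n$, let $\Sigma_j=\Sigma$ and $y[j]=y_{j-T}$. For all other $j$, let $\Sigma_j=\{0\}$ and $y[j]=0$.

To obtain $G$, replace every vertex $(X,j)$ of $S$ by the vertices $(X,j,a,b)$ with $a\in\Sigma_{j-1}$ and $b\in\Sigma_j$. Join $s$ to all of $L_1$, and $t$ to all of $L_N$. An edge of $S$ from $(X,j)$ to $(Y,j+1)$ is *active* if $X=A_i$ and $Y=B_{i+1}$ for some $i$. In that case the name of $X$ determines the round $g_i$. For every edge of $S$ from $(X,j)$ to $(Y,j+1)$, join $(X,j,a,b)$ to $(Y,j+1,b',c)$ if the following condition holds.

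- If the edge is active and $g_i$ has a gate with target $j-T$, the condition is $b'=\sigma_u(b)$. Here $(\sigma_a)_{a \in \Sigma}$ are the permutations of that gate, $u=a$ if its control is to the left of its target, and $u=c$ otherwise.
- In all other cases, the condition is $b'=b$.

This completes the construction. Every layer has at most $q^2(1+3m+3m|\mathcal R|)$ vertices. Every shortest $st$-path of $G$ lies *above* a listed word, which is obtained by forgetting the symbols. A listed word uses at most one active edge, and it uses one exactly when it has type 3.

For $k\in[m]$ and $x\in\Sigma^n$, let $x^0=x$ and $x^{i+1}=g_i(x^i)$, so that $x^T=\pi_k(x)$. We assign a *data word* to every letter of $W(k,p)$:

- in types 1 and 2, all letters get $x^i$;
- in type 3, the letters $B_{i+1}$ get $x^{i+1}$, and the other letters get $x^i$;
- in types 4 and 5, all letters get $x^T$.

Let $P(k,x,p)$ be the sequence from $s$ to $t$ whose vertex in $L_j$ is $(X,j,y[j-1],y[j])$, where $X$ is the $j$th letter of $W(k,p)$ and $y$ is its data word.

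**Lemma 4** *The map $(k,x,p)\mapsto P(k,x,p)$ is a bijection from $V(\Gamma[\ell])$ to the set of shortest $st$-paths of $G$.*

*Proof:* The data word changes only at an active edge. There the edge condition holds, because $x^i$ and $x^{i+1}$ agree on the controls of $g_i$. So $P(k,x,p)$ is a shortest $st$-path.

Conversely, let $P$ be a shortest $st$-path. By Lemma 3, it lies above $W(k,p)$ for a unique pair $(k,p)$. Every map $x\mapsto x^i$ is a bijection, so it suffices to show that $P$ arises from a unique choice of data words. If there is no active edge, then consecutive vertices of $P$ agree on their common gap, and $P$ spells out a unique word of $\Sigma^n$.

Now suppose that there is an active edge, in gap $j$. The part of $P$ before it gives a *left symbol* for every gap up to and including $j$. The part after it gives a *right symbol* for every gap from $j$ onwards. We look for a word $y$ that agrees with the left symbols, such that $g_i(y)$ agrees with the right symbols in the gaps after $j$. These requirements directly prescribe all coordinates of $y$, except for the targets of $g_i$ that lie after gap $j$. The control of such a target is not a target, so its value is known. Inverting the gate then gives a unique value for the target. Hence there is exactly one such $y$. By the condition on the active edge, $g_i(y)$ also agrees with the right symbol in gap $j$. So $P=P(k,x,p)$ if and only if $x^i=y$. □

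**Lemma 5** *Two shortest $st$-paths of $G$ that lie above the same word, and agree outside one layer, are equal.*

*Proof:* We show that the vertex $(X,j,a,b)$ of such a path is determined by the word and by its two neighbors on the path. At most one of its two edges is active. If the edge to the previous layer is not active, then it determines $a$. The edge to the next layer then determines $b$, since $\sigma_u$ is a permutation and $u$ is known. If the edge to the previous layer is active, then the edge to the next layer determines $b$, after which the active edge determines $a$. □

**Theorem 6** *For all $q\ge2$ and $m\ge1$ there is a constant $w$ with the following property. Let $m$ reversible circuits on $\Sigma^n$ be given, where $|\Sigma|=q$, and let $\Gamma$ be their Schreier graph. In time polynomial in $n$ and the size of the circuits, one can construct a layered graph $G$ of width at most $w$ and a polynomially bounded integer $\ell$, such that*
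$$SP(G,s,t)\cong\Gamma[\ell].$$
*The path $P(k,x,p)$ that corresponds to a given vertex of $\Gamma[\ell]$ can be computed in polynomial time.*

*Proof:* The bounds on the width and the running time are clear from the construction. We show that the bijection from Lemma 4 is an isomorphism.

Consider $P(k,x,p)$ and $P(k,x,p+1)$. Their words differ in one letter. Every other letter keeps its data word, except for the letters $D$ in a step that leaves type 3. Those letters lie in layers $L_j$ with $j\le T$, where the vertices do not depend on the data word. So the two paths are adjacent. Next, for $y\in\Sigma^n$, all letters of the $2m$ paths $P(k,y,1)$ and $P(k,\pi_k^{-1}(y),\ell)$ have data word $y$. These paths therefore differ only in $L_1$, and form a clique. So every edge of $\Gamma[\ell]$ is a rerouting step.

Conversely, let $P$ and $P'$ differ only in $L_j$, and let them lie above $W$ and $W'$. By Lemma 5 we have $W\ne W'$, so these words differ exactly in position $j$. By Lemma 3 they are consecutive, or both are end words. In either case, the previous paragraph gives a neighbor $P''$ of $P$ in $\Gamma[\ell]$ that lies above $W'$ and agrees with $P$ outside $L_j$. By Lemma 5, $P'=P''$. □

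## 4 Connectivity

Theorem 6 leaves no room for initialized work space, because every word of $\Sigma^n$ occurs in the solution graph. The next two lemmas show how to compute without it. They are versions of the theorems of Barrington [2] and of Cai and Furst [8]. Their proofs use Ore's theorem [13]: if $q\ge5$, then every even permutation of $\Sigma$ is a commutator of two even permutations.

A *test* is a formula with binary NAND gates, whose leaves are conditions of the form $x_p\in U$ with $U\subseteq\Sigma$. In a reduction, a test is *shallow* if its depth is logarithmic in the input size and it can be constructed in polynomial time. For instance, conjunctions of leaves and CNF formulas give shallow tests.

**Lemma 7 (\*)** *Let $q\ge5$, let $\sigma$ be an even permutation of $\Sigma$, and let $\psi$ be a test of depth $h$ that does not read $x_p$. The operation "apply $\sigma$ to $x_p$ if $\psi(x)$ holds" is computed by a reversible circuit with at most $5^h$ gates. For shallow $\psi$, it can be constructed in polynomial time.*

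Let $\varphi(x,z)$ be a CNF formula in Boolean variables $x$ and $z=z_1,\ldots,z_r$, where $r\ge 2$ is even. Write
$$\Phi(x)=\exists z_1\forall z_2\cdots\exists z_{r-1}\forall z_r\ \varphi(x,z).$$
Let $f$ be the characteristic function of a language in PSPACE. The standard proof that quantified Boolean formulas are PSPACE-complete [16] constructs, in time polynomial in $n$, such a formula with $\Phi(x)=f(x)$ for all $x\in\{0,1\}^n$. In particular, evaluating $\Phi$ is PSPACE-hard when there are no variables $x$.

**Lemma 8 (\*)** *Fix $q\ge5$ and an even permutation $\sigma$ of $\Sigma$. For every $\varphi$ as above there are even permutations $\tau(x,u)$ of $\Sigma$, for $u\in\{0,\ldots,4\}^r$, such that*

*(i) the product of the $\tau(x,u)$, in lexicographic order of $u$, is $\sigma$ if $\Phi(x)$ holds and the identity otherwise, and*

*(ii) for every permutation $\rho$, the condition $\tau(x,u)=\rho$ is a shallow test on the bits of $x$ and the digits of $u$.*

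By Lemmas 7 and 8(ii), a polynomial size circuit can apply $\tau(x,u)$ to a coordinate that holds no part of $x$ or $u$. It suffices to apply each even $\rho$ under the test $\tau(x,u)=\rho$.

Lemma 7 also provides *counters*. To add one to a number $u_1\cdots u_r$ in base five, modulo $5^r$, do the following for $p=1,\ldots,r$ in this order: add one to $u_p$ modulo five, if $u_{p+1}=\cdots=u_r=4$. The permutation that is applied to $u_p$ is a 5-cycle, so it is even.

**Theorem 9** *Deciding whether $SP(G,s,t)$ is connected is PSPACE-complete. There is a constant $w$ such that, for layered graphs of width at most $w$, it is PSPACE-hard to distinguish the following two cases:*

- *$SP(G,s,t)$ is a single cycle;*
- *$SP(G,s,t)$ is the disjoint union of five cycles of equal length.*

*Proof:* In polynomial space one can enumerate all pairs of shortest $st$-paths, and test reachability for each pair using Savitch's Theorem [14]. So the problem is in PSPACE.

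For hardness, let $\Phi$ be a quantified formula as above, without free variables. Take $\Sigma=\mathbb Z_5$, and apply Lemma 8 with $\sigma(h)=h+1$. Consider the following permutation $\pi$ of the pairs $(u,h)\in\Sigma^r\times\Sigma$: first apply $\tau(u)$ to $h$, and then add one to $u$ modulo $5^r$. As explained above, a reversible circuit for $\pi$ can be constructed in polynomial time.

Every orbit of $\pi$ contains a pair with $u=0$, and returns to $u=0$ after exactly $5^r$ steps. By Lemma 8(i), these steps take $(0,h)$ to $(0,h+1)$ if $\Phi$ is true, and to $(0,h)$ if $\Phi$ is false. So there is one orbit in the first case, and there are five orbits of size $5^r$ in the second. Now apply Theorem 6 with $m=1$, and Proposition 1. □

The paths that correspond to $(0,0)$ and $(0,1)$ lie in the same component if and only if $\Phi$ is true. So the hardness results for SPR from [5,19] hold even when the solution graph is 2-regular and has at most five components.

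Two independent sets of the same size are adjacent under *token jumping* if one arises from the other by exchanging a single vertex. Under *token sliding*, the two exchanged vertices must in addition be adjacent.

**Corollary 10** *Under token sliding and under token jumping, it is PSPACE-complete to decide whether the maximum independent sets of a graph form a connected solution graph, even for graphs of bounded bandwidth.*

*Proof:* Membership follows as above. For hardness we use the translation from [11,19]. Take the graph $G$ from Theorem 9, and delete $s$ and $t$. Turn every layer into a clique, and complement the edges between consecutive layers. The maximum independent sets of the resulting graph have one vertex in every layer, and they are exactly the interiors of the shortest $st$-paths of $G$. An exchange must take place within a layer, so both solution graphs are isomorphic to $SP(G,s,t)$. □

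## 5 Random paths

In this section we use that Theorem 6 also describes the uniform distribution on the shortest paths. Namely, a uniformly random path is $P(k,y,p)$, for independent uniformly random $k$, $y$ and $p$. We construct a solution graph in which one bit is conserved by all rerouting steps, and in which this bit is hard to compute for almost all paths.

**Theorem 11** *There is a constant $w$ with the following property. Let $f$ be the characteristic function of a language in PSPACE. Then there are layered graphs $G_n$ of width at most $w$, computable in time polynomial in $n$, such that the following hold.*

*(i) $SP(G_n,s,t)$ has exactly two components, and they have the same size.*

*(ii) Suppose that a Boolean circuit $C$ decides whether two independent, uniformly random shortest $st$-paths of $G_n$ lie in the same component, and is correct with probability at least $\frac12+\varepsilon$. Then some Boolean circuit of size $|C|+n^{O(1)}$ computes $f$ on at least a fraction $\frac12+\varepsilon-2\cdot5^{-n}$ of $\{0,1\}^n$.*

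*Proof:* Let $\Phi(x)=f(x)$ for $x\in\{0,1\}^n$, with $r$ quantified variables, and let $M=n+r$. We use the alphabet $\Sigma=\mathbb Z_5\times\{0,1\}\times\{0,1\}$. A *state* is a word with coordinates $0,\ldots,M$, where coordinate $p$ holds a triple $(c_p,a_p,b_p)$.

The *clock* of a state is the base five number $c=c_1\cdots c_M$. We write $v$ for its first $n$ digits, and $u$ for its last $r$ digits. The *input* of the state is $x=a_1\cdots a_n$. Let $\sigma$ be the permutation of $\Sigma$ that flips the bit $a$. It is a product of ten transpositions, so Lemma 8 applies and gives permutations $\tau(x,u)$. We define four permutations of the states.

- $\pi_1$: if $v=0\cdots0$ or $v=4\cdots4$, apply $\tau(x,u)$ to coordinate $0$. Then, in all cases, add one to the clock modulo $5^M$.
- $\pi_2$: if $c=0$, add one to the binary number $a_1\cdots a_M$, modulo $2^M$.
- $\pi_3$: if $c=0$, add one to the binary number $b_0b_1\cdots b_M$, modulo $2^{M+1}$.
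- $\pi_4$: if $c=0$, add one to $c_0$, modulo five.

All four have polynomial size circuits, by Lemmas 7 and 8 and the counter construction. We check that the permutations applied to single coordinates are even. Adding one to $c_p$ is a product of four 5-cycles, and flipping $b_0$ is a product of ten transpositions. For $p\ge1$ in $\pi_2$ and $\pi_3$, the test may not read $c_p$. So we let it check the other clock digits and the carry, and apply the permutation "flip $a_p$ (respectively $b_p$) if $c_p=0$". This is a product of two transpositions. Let $G_n$ be the graph that Theorem 6 gives for $\pi_1,\ldots,\pi_4$.

Start in a state with $c=0$, and apply $\pi_1$ exactly $5^M$ times. The input never changes. By Lemma 8(i), coordinate $0$ is acted upon by $\sigma^{f(x)}$ while $v=0\cdots0$, and once more while $v=4\cdots4$. Since $\sigma^2$ is the identity, we return to the initial state. Hence every cycle of $\pi_1$ has length $5^M$, and contains exactly one state with $c=0$.

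For a state $y$, let $\kappa(y)$ be the bit $a_0$ of the state with $c=0$ on its cycle. The permutations $\pi_2,\pi_3,\pi_4$ fix all states with $c\ne0$. They preserve $a_0$, and they act transitively on the states with $c=0$ and a given value of $a_0$. So the orbits are $\kappa^{-1}(0)$ and $\kappa^{-1}(1)$, and these have the same size. Together with Proposition 1, this proves (i). Moreover, the description of the cycles shows that
$$\kappa(y)=a_0\oplus f(x)\qquad\text{whenever } v\notin\{0\cdots0,\ 4\cdots4\}. \tag{1}$$

Now let $C$ be as in (ii). By averaging, we can fix the second path without decreasing the probability of success. The component of this path is a single bit, which we hard-wire. This gives a circuit that computes $\kappa(y)$ from $P(k,y,p)$ with probability at least $\frac12+\varepsilon$, for uniformly random $(k,y,p)$.

Given $x$, choose $k$, $p$ and a state $y$ with input $x$ uniformly at random. Compute $P(k,y,p)$, obtain a guess for $\kappa(y)$, and output the sum of this guess and $a_0$, modulo two. If $x$ is uniformly random, then so is $(k,y,p)$. The condition in (1) fails with probability $2\cdot5^{-n}$, so the output equals $f(x)$ with probability at least $\frac12+\varepsilon-2\cdot5^{-n}$. Finally, the random choices other than $x$ are fixed by averaging. □

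We combine this with the worst-case to average-case reduction of Sudan, Trevisan and Vadhan [17] (see also [18]), in the following form. If PSPACE $\not\subseteq$ P/poly, then for every $e>0$ there is a language in PSPACE such that no polynomial size circuit family decides it on a fraction $\frac12+n^{-e}$ of the inputs of length $n$, for all large $n$. Applying Theorem 11 to such a language, with $e+1$ in place of $e$, gives:

**Corollary 12** *Suppose that PSPACE $\not\subseteq$ P/poly, and let $e>0$. There is a polynomial time computable sequence of graphs $G_n$ of bounded bandwidth, each with two solution graph components of equal size, for which no polynomial size circuit family solves SPR on two uniformly random shortest $st$-paths with probability $\frac12+n^{-e}$, for all large $n$.*

Note that the graphs $G_n$ are fixed. The two paths are the only random part of the instance.

## 6 Polynomial diameter

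The solution graphs above have exponential diameter. We now consider instances that come with an integer $\Delta$, written in unary, and the promise that every component of $SP(G,s,t)$ has diameter at most $\Delta$.

**Theorem 13** *Under this promise, SPR is NP-complete and the connectivity question is $\Pi_2^p$-complete, even for layered graphs of bounded width.*

*Proof:* A rerouting sequence of length at most $\Delta$ certifies reachability, and connectivity means that every pair of paths has such a certificate. This proves membership.

For hardness, let $\varphi(x,y)$ be a CNF formula, where $x$ and $y$ each consist of $n\ge2$ variables. Deciding whether $\forall x\exists y\,\varphi(x,y)$ holds is $\Pi_2^p$-complete [15]. Take $\Sigma=\mathbb Z_5$, and read nonzero symbols as *true*. We define five permutations of the triples $(x,y,h)\in\Sigma^n\times\Sigma^n\times\Sigma$:

- rotate $y$ by one position;
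- add one to $y_1$;
- if $\varphi(x,y)$ holds, add one to $h$;
- if $h=0$, rotate $x$ by one position;
- if $h=0$, add one to $x_1$.

A rotation is a product of swaps, and two coordinates $a$ and $b$ are swapped by the assignments $a\leftarrow a+b$, $b\leftarrow a-b$, $a\leftarrow a-b$. For each value of the other coordinate, such an assignment is a translation or a reflection of $\mathbb Z_5$, and thus an even permutation. So Lemma 7 gives polynomial size circuits for all five permutations.

The word $y$ can be changed arbitrarily in at most $5n$ steps. The same holds for $x$ when $h=0$. Hence, if $h=0$ or $\varphi(x,\cdot)$ is satisfiable, then $(x,y,h)$ is within $15n+4$ steps of $(0,0,0)$. Otherwise its orbit is $\{x\}\times\Sigma^n\times\{h\}$, which has diameter at most $5n$. So the graph from Theorem 6 satisfies the promise with $\Delta=40n\ell$, and its solution graph is connected if and only if $\forall x\exists y\,\varphi(x,y)$ holds. Furthermore, $(0,0,1)$ and $(0,0,0)$ lie in the same orbit if and only if $\varphi(0,\cdot)$ is satisfiable. This gives NP-hardness of SPR. □

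## 7 Discussion

We showed that, up to subdividing edges and passing to the line graph, every Schreier graph of reversible circuits is the solution graph of a bounded bandwidth instance. So the simplicity of the *set* of shortest paths places very little restriction on the *graph* that they form. Its connectivity is as hard to decide as possible, and the component of a typical path can be impossible to predict efficiently, unless PSPACE $\subseteq$ P/poly. In contrast, the components that consist of a single path can be counted in polynomial time [5].

The results have limits. They concern graphs that are built for the purpose, and the constant $w$ is very large. We do not know the smallest width for which connectivity is PSPACE-complete, nor whether rerouting is hard in any natural model of random graphs. Corollary 10 does not apply to split graphs, for which the gap between coNP-hardness and PSPACE noted in [3] is not closed here. We also do not settle the question from [5] whether shortest rerouting sequences in claw-free graphs can be found in polynomial time.

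## References

1. J. Asplund, K. Edoh, R. Haas, Y. Hristova, B. Novick, B. Werner. Reconfiguration graphs of shortest paths. *Discrete Math.* 341 (2018).
2. D. A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹. *J. Comput. Syst. Sci.* 38 (1989).
3. R. Belmonte, E. J. Kim, M. Lampis, V. Mitsou, Y. Otachi, F. Sikora. Token sliding on split graphs. arXiv:1807.05322.
4. M. Bonamy, N. Bousquet. Token sliding on chordal graphs. arXiv:1605.00442.
5. P. Bonsma. The complexity of rerouting shortest paths. arXiv:1009.3217.
6. P. Bonsma. Rerouting shortest paths in planar graphs. *Discrete Appl. Math.* 231 (2017).
7. N. Bousquet, K. Gajjar, A. Lahiri, A. E. Mouawad. Parameterized shortest path reconfiguration. arXiv:2406.12717.
8. J.-Y. Cai, M. Furst. PSPACE survives constant-width bottlenecks. *Int. J. Found. Comput. Sci.* 2 (1991).
9. K. Gajjar, A. V. Jha, M. Kumar, A. Lahiri. Reconfiguring shortest paths in graphs. arXiv:2112.07499.
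10. P. Gopalan, P. G. Kolaitis, E. Maneva, C. H. Papadimitriou. The connectivity of Boolean satisfiability: computational and structural dichotomies. *SIAM J. Comput.* 38 (2009).
11. M. Kamiński, P. Medvedev, M. Milanič. Shortest paths between shortest paths and independent sets. arXiv:1008.4563.
12. D. Lokshtanov, A. E. Mouawad. The complexity of independent set reconfiguration on bipartite graphs. arXiv:1707.02638.
13. O. Ore. Some remarks on commutators. *Proc. Amer. Math. Soc.* 2 (1951).
14. W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. Syst. Sci.* 4 (1970).
15. L. J. Stockmeyer. The polynomial-time hierarchy. *Theoret. Comput. Sci.* 3 (1976).
16. L. J. Stockmeyer, A. R. Meyer. Word problems requiring exponential time. *STOC* 1973.
17. M. Sudan, L. Trevisan, S. Vadhan. Pseudorandom generators without the XOR lemma. *J. Comput. Syst. Sci.* 62 (2001).
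18. L. Trevisan, S. Vadhan. Pseudorandomness and average-case complexity via uniform reductions. *Comput. Complexity* 16 (2007).
19. M. Wrochna. Reconfiguration in bounded bandwidth and tree-depth. *J. Comput. Syst. Sci.* 93 (2018).

## A Proofs omitted from Section 3

**Lemma 2** *There is a set $\mathcal R$ of rounds on $\Sigma^n$, whose size is bounded in terms of $q$ only, such that every gate is a product of $O(n^3)$ rounds from $\mathcal R$. The set contains the empty round, and the products can be computed in polynomial time.*

*Proof:* Identify $\Sigma$ with $\mathbb Z_q$. The three gates $a\leftarrow a+b$, $b\leftarrow a-b$, $a\leftarrow a-b$ swap two coordinates $a$ and $b$. Let $\mu$ swap the pairs of coordinates $(1,2),(3,4),\ldots$, and let $\nu$ swap the pairs $(2,3),(4,5),\ldots$. Each of these is a product of three rounds. Let $\mathcal R$ consist of these six rounds, the empty round, and all single gates on the coordinates $1$ and $2$. Then $|\mathcal R|\le2(q!)^q+7$.

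The product $\mu\nu$ moves the coordinates along a single $n$-cycle, which runs upwards through the odd positions and then downwards through the even positions. The positions $2$ and $1$ are consecutive on this cycle. The inverse of $\mu\nu$ is $\nu\mu$. Conjugating the swap of $1$ and $2$ by powers of $\mu\nu$ therefore gives the swap of any two consecutive positions of the cycle, using $O(n)$ rounds. Every permutation of the coordinates is a product of $O(n^2)$ such swaps. Finally, every gate is conjugate, by a permutation of the coordinates, to a gate on the coordinates $1$ and $2$. □

**Lemma 3** *The shortest $st$-paths of $S$ are exactly the listed words. Two of them are adjacent in $SP(S,s,t)$ if and only if they are consecutive in a list, or both are end words.*

*Proof:* Direct all edges of $S$ towards $t$. The layer $L_1$ contains only the strands $D$ and $A_0$ of the $m$ circuits, and $L_N$ contains only right strands. Between the layers $L_1,\ldots,L_N$, every edge that changes strands is of one of the following kinds:

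- from $(D,i)$ to the strand $A_i$, for $1\le i<T$;
- from $(D,j)$ to the strand $R$ or $B_{\min(j,T)}$;
- from the strand $A_i$ to $B_i$ or $B_{i+1}$, which are the two right strands in its name.

So a shortest $st$-path starts with $D^i$ for some $i\ge0$. If it then enters a right strand, it stays there, and it has type 1, 4 or 5. Otherwise it enters $A_i$, and later one of $B_i$ and $B_{i+1}$, so it has type 2 or 3. This proves the first statement.

We already observed that consecutive words are adjacent, and that end words are adjacent. Now suppose that two listed words differ only in position $j$. Let $X$ and $Y$ be their common letters in positions $j-1$ and $j+1$, where $X=s$ if $j=1$ and $Y=t$ if $j=N$. There is only one possible letter between $X$ and $Y$ if $X$ is a right strand, if $Y=D$, or if both are $A$-strands. The following cases remain.

*Case 1: $X\in\{s,D\}$ and $Y$ is an $A$-strand.* The middle letter is $D$ or $Y$. The former requires $Y=A_j$, and the latter requires $Y=A_{j-1}$. Since $A_{j-1}\ne A_j$, this case does not occur.

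*Case 2: $X$ is an $A$-strand and $Y$ is a right strand.* The middle letters are $X$ and $Y$. So the words are consecutive words of type 2, or consecutive words of type 3.

*Case 3: $Y=t$, and $X$ is an $A$-strand or $D$.* If $X=A_i$, then the last letters are $B_i$ and $B_{i+1}$. If $X=D$, they are $B_T$ and $R$. In both cases the words are consecutive.

*Case 4: $X\in\{s,D\}$ and $Y=R$.* If $j=1$, then both words are end words. If $j\ge2$, then the middle letter is not an $A$-strand, because only $A_0$ leads to $R$, and $A_0\neq A_i$ for $i\ge1$. So the middle letters are $D$ and $R$, and the words are consecutive words of type 5.

*Case 5: $X\in\{s,D\}$ and $Y\in\{E,F\}$.* Let $i=j-1$. If $i\ge T$, then the middle letters are $D$ and $Y=B_T$, and the words are consecutive words of type 4. If $i<T$, then the candidates for the middle letter are $A_i$, $Y$ and $D$. The letter $Y$ requires $Y=B_i$, and the letter $D$ requires $Y=B_{i+1}$, so they are not both possible. Hence the two words are $D^iB_i^{N-i}$ and $D^iA_iB_i^{N-i-1}$, or they are $D^iA_iB_{i+1}^{N-i-1}$ and $D^{i+1}B_{i+1}^{N-i-1}$. Both pairs are consecutive. □

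## B Proofs omitted from Section 4

For every even permutation $\sigma$ of $\Sigma$, use Ore's theorem to fix even permutations $\alpha$ and $\beta$ with $\alpha\beta\alpha^{-1}\beta^{-1}=\sigma^{-1}$. Write
$$(\sigma^{(0)},\sigma^{(1)},\sigma^{(2)},\sigma^{(3)})=(\alpha,\beta,\alpha^{-1},\beta^{-1}).$$
For all $e_0,e_1\in\{0,1\}$ we then have
$$\alpha^{e_0}\beta^{e_1}\alpha^{-e_0}\beta^{-e_1}\,\sigma=\sigma^{\,1-e_0e_1}. \tag{2}$$
Both proofs apply this identity recursively.

**Lemma 7** *Let $q\ge5$, let $\sigma$ be an even permutation of $\Sigma$, and let $\psi$ be a test of depth $h$ that does not read $x_p$. The operation "apply $\sigma$ to $x_p$ if $\psi(x)$ holds" is computed by a reversible circuit with at most $5^h$ gates. For shallow $\psi$, it can be constructed in polynomial time.*

*Proof:* We use induction on $h$. If $\psi$ is a leaf, then the operation is a gate. Otherwise $\psi=\neg(\psi_0\wedge\psi_1)$. For $a=0,1,2,3$, in this order, apply $\sigma^{(a)}$ to $x_p$ if $\psi_{a\bmod2}$ holds. Then apply $\sigma$ to $x_p$ unconditionally. Only $x_p$ changes, so the values of $\psi_0$ and $\psi_1$ stay the same throughout, and (2) shows that the result is correct. The number of gates is at most $4\cdot5^{h-1}+1\le5^h$. □

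**Lemma 8** *Fix $q\ge5$ and an even permutation $\sigma$ of $\Sigma$. For every $\varphi$ as in Section 4 there are even permutations $\tau(x,u)$ of $\Sigma$, for $u\in\{0,\ldots,4\}^r$, such that*

*(i) the product of the $\tau(x,u)$, in lexicographic order of $u$, is $\sigma$ if $\Phi(x)$ holds and the identity otherwise, and*

*(ii) for every permutation $\rho$, the condition $\tau(x,u)=\rho$ is a shallow test on the bits of $x$ and the digits of $u$.*

*Proof:* Fix $x$. For binary words $z$ of length at most $r$, define $V_z=\varphi(x,z)$ if $|z|=r$, and $V_z=\neg(V_{z0}\wedge V_{z1})$ otherwise. Two consecutive levels of this recursion amount to the quantifiers $\exists\forall$. Since $r$ is even, the value at the empty word is $\Phi(x)$.

For every even permutation $\rho$, every such $z$, and every word $u$ of $r-|z|$ digits, we define a permutation $\tau_{\rho,z}(u)$ as follows.

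- If $u$ is empty, it is $\rho$ if $V_z$ is true, and the identity otherwise.
- If $u=au'$ with $a\le3$, it is $\tau_{\rho^{(a)},\,z'}(u')$, where $z'$ is $z$ followed by the bit $a\bmod2$.
- If $u=4u'$, it is $\rho$ if all digits of $u'$ are zero, and the identity otherwise.

By (2) and induction on $r-|z|$, the product of the $\tau_{\rho,z}(u)$ in lexicographic order is $\rho$ if $V_z$ is true, and the identity otherwise. So taking $\rho=\sigma$ and $z$ empty defines permutations $\tau(x,u)$ that satisfy (i).

For (ii), note that the recursion can be followed by a finite automaton that reads $u$, and that depends only on $q$ and $\sigma$. Its state records the current permutation, and whether the digit 4 has been read. The permutation $\tau(x,u)$ is determined by the final state and the truth value of $\varphi(x,u\bmod2)$, where the reduction is digitwise. The latter is a shallow test. So is each bit of the final state: the transition map of the automaton on a subword is described by a constant number of bits, which are computed in constant depth from the maps of its two halves. □
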